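\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ws}{\mathsf{WP}}

\title{\bfseries Large Intersections for Three Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the triples of integer polynomials for which the Khintchine-type bound $\mu(A)^4-\epsilon$ for multiple recurrence holds in every ergodic system. This settles the cases left open by Frantzikinakis in 2008, among them $\{n,2n,n^2\}$. For this triple, and for a class of polynomial families of every size, we show that no power of $\mu(A)$ is a lower bound, even for a skew product on the two-dimensional torus. We also prove a quasi-polynomial lower bound for $\{n,2n,n^2\}$, which identifies the correct type of decay. The counterexamples are built from linear dependencies between Weyl polynomials of the first and second order.
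\end{abstract}

\section{Introduction}

Khintchine \cite{Kh} made Poincar\'e's recurrence theorem quantitative. He showed that for every measure-preserving system $(X,\mu,T)$, every measurable set $A$ and every $\epsilon>0$, the inequality $\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon$ holds for a syndetic set of $n$. It is natural to look for the same phenomenon in multiple recurrence. For a family $P=\{p_1,\dots,p_r\}$ of distinct nonzero polynomials with integer coefficients and zero constant term, write
\[
I_P(A;n)=\mu\big(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_r(n)}A\big).
\]
We say that $P$ has \emph{large intersections} if the set
\[
\{n\in\N: I_P(A;n)>\mu(A)^{r+1}-\epsilon\}
\]
is syndetic for every ergodic system, every measurable set $A$ and every $\epsilon>0$. Mixing systems show that $\mu(A)^{r+1}$ cannot be increased.

Bergelson, Host and Kra \cite{BHK} proved that $\{n,2n\}$ and $\{n,2n,3n\}$ have large intersections. Using a construction of Ruzsa, they also showed that $\{n,2n,3n,4n\}$ does not, and that for this family no power of $\mu(A)$ is a lower bound. On the polynomial side, large intersections were established by Frantzikinakis and Kra \cite{FK} for linearly independent families, and by Kuca \cite{Ku} for families of algebraic complexity at most one; see also \cite{SZ} for recent work on such families in finite fields.

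Frantzikinakis \cite{Fr} showed that every pair of polynomials has large intersections, and that so does every triple outside an explicit list. To describe the list, observe that $I_P(A;n)$ does not change when the same polynomial is added to all members of $P\cup\{0\}$. We call a triple $P$
\begin{itemize}
\item \emph{collinear} if $P\cup\{0\}$ is a translate of $\{a_0p,a_1p,a_2p,a_3p\}$ for some integers $a_0<a_1<a_2<a_3$; it is \emph{symmetric} if $a_0+a_3=a_1+a_2$, and \emph{asymmetric} otherwise;
\item \emph{parabolic} if $P\cup\{0\}$ is a translate of $\{0,\,lp,\,mp,\,kp^2+hp\}$ for some integers $0<l<m$, $k\neq0$ and $h$.
\end{itemize}
In both cases $p\in\Z[n]$ is nonzero and $p(0)=0$. Collinear triples form the type $(e_1)$ of \cite{Fr}, and parabolic triples form the types $(e_2)$ and $(e_3)$.

\begin{theo}[Frantzikinakis {\cite[Theorem C]{Fr}}]\label{known}
A triple that is neither parabolic nor asymmetric collinear has large intersections.
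\end{theo}

Frantzikinakis expected the remaining triples to fail, and gave counterexamples conditional on unproved combinatorial statements. Donoso, Le, Moreira and Sun \cite{DLMS} returned to the simplest parabolic triple, $\{n,2n,n^2\}$. They obtained the bound for a restricted class of systems and left the general case open. For linear patterns, Sah, Sawhney and Zhao \cite{SSZ} solved the corresponding problem on popular differences in subsets of $\{1,\dots,N\}$: the bound fails for every asymmetric four-point pattern. This leaves the following questions.

\begin{question}\label{q}
\begin{enumerate}
\item[(i)] Which triples have large intersections? In particular, does $\{n,2n,n^2\}$?
\item[(ii)] If a parabolic triple does not, does it at least admit a lower bound of the form $\mu(A)^\ell-\epsilon$?
\end{enumerate}
\end{question}

Our first result answers Question \ref{q} (i). Recall that a Weyl system is an ergodic unipotent affine transformation of a torus, or of a finite union of tori.

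\begin{thmx}\label{A}
For a triple $P$, the following are equivalent:
\begin{enumerate}
\item $P$ does not have large intersections.
\item $P$ is parabolic or asymmetric collinear.
\item There are a totally ergodic Weyl system, a set $A$ of positive measure and $c>0$ such that $I_P(A;n)\le(1-c)\mu(A)^4$ for all but finitely many $n$.
\end{enumerate}
\end{thmx}

Our starting point is the work of Hern\'andez \cite{He} on sets of recurrence. He showed that correlations along $P$ in a Weyl system are governed by a finite-dimensional space of polynomials, the \emph{Weyl polynomials} of $P$. In a skew product on $\T^2$, each linear relation $\sum\lambda_ip_i=0$ contributes the second-order Weyl polynomial $\sum\lambda_ip_i^2$. For $\{n,2n\}$ this is a multiple of $n^2$, which gives a frequency independent of the rotation in the base. For $\{n,2n,n^2\}$ it is already a member of the span of $P$, so the fibre coordinates of a configuration are tied to its base coordinates. We use this tie to force all configurations inside a suitable set to degenerate. The argument applies to families of any size.

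\begin{defn}\label{pinched}
A family $P$ is \emph{pinched} if $P\cup\{0\}$ has a translate $\{0,q_1,\dots,q_r\}$ for which there are integers $\lambda_1,\dots,\lambda_r\geq0$, not all zero, and integers $b_1,\dots,b_r$ such that
\[
\sum_{i=1}^r\lambda_iq_i=0,\qquad \sum_{i=1}^r\lambda_iq_i^2=\sum_{i=1}^rb_iq_i,
\]
and $b_ib_j\geq0$ whenever $\lambda_i=\lambda_j=0$.
\end{defn}

Every parabolic triple is pinched, and so is every family that contains two linear polynomials and a quadratic one (Example \ref{examples}). The next theorem therefore answers Question \ref{q} (ii) in the negative.

\begin{thmx}\label{B}
Let $P$ be pinched, let $\alpha$ be irrational, and let $T(x,y)=(x+\alpha,\,y+2x+\alpha)$ act on $\T^2$. There is $c=c(P)>0$ such that, for every sufficiently small $\delta>0$, some set $A\subseteq\T^2$ with $\mu(A)\geq\delta$ satisfies
\[
I_P(A;n)\le\exp\big(-c\log^2(1/\delta)\big)
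\]
for every $n$ at which $0,p_1(n),\dots,p_r(n)$ are distinct.
\end{thmx}

The use of a Behrend set \cite{Be} in a skew product goes back to Ruzsa's appendix to \cite{BHK}, where the set depends on the fibre coordinate alone. The new feature here is that the set lies on a sphere in the base and, above each base point, on a sphere in the hyperplane \emph{orthogonal to that point}.

Theorem \ref{B} gives the right type of decay. Let $N_{l,m}(\delta)$ be the least $N$ such that every subset of $\{1,\dots,N\}$ with at least $\delta N$ elements contains $x,x+lj,x+mj$ for some $x$ and some $j\geq1$.

\begin{thmx}\label{C}
Let $P=\{lp,mp,kp^2+hp\}$ be parabolic, with $0<l<m$. If $(X,\mu,T)$ is ergodic and $\mu(A)=\delta>0$, then
\[
\Big\{n\in\N: I_P(A;n)>\tfrac12(\delta/4)^5\,N_{l,m}(\delta/4)^{-2}\Big\}
\]
is syndetic.
\end{thmx}

Kelley and Meka \cite{KM} proved that $N_{1,2}(\delta)\le\exp(C\log^{12}(2/\delta))$. Thus, for small $\delta$, the best lower bound for $\{n,2n,n^2\}$ that is valid for all ergodic systems and all sets of measure at least $\delta$ lies between
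\[
\exp\big(-C\log^{12}(1/\delta)\big)\qquad\text{and}\qquad\exp\big(-c\log^{2}(1/\delta)\big).
\]

The sets in Theorem \ref{B} also give combinatorial counterexamples. In particular, the progression $(x,x+y,x+2y,x+y^2)$ need not have a popular difference.

\begin{corx}\label{D}
Let $P$ be pinched. There is $c>0$ such that the following hold for every sufficiently small $\delta>0$, with $\beta=\exp(-c\log^2(1/\delta))$.
\begin{enumerate}
\item There is $B\subseteq\Z$ of density at least $\delta$ such that $B\cap\bigcap_i(B-p_i(n))$ has upper Banach density at most $\beta$ whenever $0,p_1(n),\dots,p_r(n)$ are distinct.
\item For every sufficiently large prime $\pi$, there is $B\subseteq\mathbb F_\pi$ with $|B|\geq\delta\pi$ such that $|B\cap\bigcap_i(B-p_i(n))|\le\beta\pi$ whenever $0,p_1(n),\dots,p_r(n)$ are distinct in $\mathbb F_\pi$.
\end{enumerate}
\end{corx}

Section \ref{sec2} collects the background. Section \ref{sec3} proves Theorem \ref{B} and Corollary \ref{D}. Section \ref{sec4} treats collinear triples and completes the proof of Theorem \ref{A}. The collinear case is the ergodic counterpart of the theorem of \cite{SSZ}, and we follow that paper in perturbing a constant by a trigonometric polynomial in quadratic phases. Our way of removing the oscillating terms is different, and can be checked by hand. Section \ref{sec5} proves Theorem \ref{C}.

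\subsection{Notation}
We write $e(x)=e^{2\pi\mathrm ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The Euclidean norm and inner product on $\R^d$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. For a function $f$ we put $Tf=f\circ T$. The \emph{uniform mean} of a sequence $(z_n)$ is $\lim_{N-M\to\infty}\frac1{N-M}\sum_{M\le n<N}z_n$.

\section{Preliminaries}\label{sec2}

\subsection{Basic notions}
All systems are invertible and are defined on standard probability spaces. A set is \emph{syndetic} if it has bounded gaps. For $\alpha\in\R$ let
\[
T_\alpha(x,y)=(x+\alpha,\,y+2x+\alpha),\qquad\text{so that}\qquad T_\alpha^t(x,y)=(x+t\alpha,\,y+2tx+t^2\alpha).
\]
With Haar measure on $\T^2$, this is a totally ergodic Weyl system when $\alpha$ is irrational.

We need only the first two of the spaces of Weyl polynomials defined in \cite{He}. They are
\[
\ws_1(P)=\operatorname{span}_\R P,\qquad
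\ws_2(P)=\ws_1(P)+\Big\{\sum_i\lambda_ip_i^2:\ \lambda\in\R^r,\ \sum_i\lambda_ip_i=0\Big\}.
\]
The second identity in Definition \ref{pinched} says that a certain second-order Weyl polynomial is of the first order. The following lemma turns this into a statement about orbits.

\begin{lemma}\label{orbit}
Let $q_i,\lambda_i,b_i$ be as in Definition \ref{pinched}. Let $\alpha\in\R$, $n\in\Z$, $(x_0,y_0)\in\T^2$, and $(x_i,y_i)=T_\alpha^{q_i(n)}(x_0,y_0)$. Then, in $\T$,
\begin{equation}\label{eqs}
\sum_i\lambda_i(x_i-x_0)=0,\qquad \sum_i\lambda_i(y_i-y_0)=\sum_ib_i(x_i-x_0).
\end{equation}
\end{lemma}

\begin{proof}
We have $x_i-x_0=q_i(n)\alpha$ and $y_i-y_0=2q_i(n)x_0+q_i(n)^2\alpha$. Since $\sum\lambda_iq_i=0$, the first sum vanishes, and the second equals $\sum\lambda_iq_i(n)^2\alpha=\sum b_iq_i(n)\alpha$.
\end{proof}

\begin{ex}\label{examples}
For a parabolic triple, subtract $lp$ from $\{0,lp,mp,kp^2+hp\}$ to obtain
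\[
q_1=-lp,\qquad q_2=(m-l)p,\qquad q_3=kp^2+(h-l)p.
\]
Take $\lambda=|k|\,(m-l,\,l,\,0)$. Then $\sum\lambda_iq_i=0$ and
\[
\sum_i\lambda_iq_i^2=|k|\,lm(m-l)\,p^2=\operatorname{sgn}(k)\,m(m-l)\big((h-l)q_1+lq_3\big).
\]
Only one $\lambda_i$ vanishes, so the sign condition holds and the triple is pinched.

A family that contains a pinched family is pinched: take $\lambda_i=b_i=0$ for the new members. There are also pinched families containing no parabolic triple. One is $\{n,\ n^2,\ -n-n^2,\ n^2+n^3+n^4\}$, with $\lambda=(1,1,1,0)$ and $b=(0,0,0,2)$.
\end{ex}

\subsection{Characteristic factors}
This subsection is used only for Theorem \ref{C}. Let $(X,\mu,T)$ be ergodic, and let $\cK$ be its Kronecker factor. For each $Q\in\N$, the space $X$ splits into finitely many ergodic components $Y$ of $T^Q$. A \emph{quadratic eigenfunction} of $(Y,T^Q)$ is a function $\phi$ on $Y$ with $|\phi|=1$ such that $T^Q\phi=\chi\phi$ for an eigenfunction $\chi$ of $(Y,T^Q)$. We extend $\phi$ by zero to $X$.

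As $Q$ and $Y$ vary, these functions span a $T$-invariant algebra that is closed under conjugation. Finitely many elements of this algebra can always be written using a common $Q$. Let $\cA$ be the factor it generates. It contains $\cK$ and the two-step affine factor of \cite{Fr}. A factor that contains a characteristic factor is characteristic, so we have the following.

\begin{theo}[Frantzikinakis {\cite[Theorem B]{Fr}}]\label{char}
Let $\{p_1,p_2,p_3\}$ be parabolic, let $(X,\mu,T)$ be ergodic, and let $f_0,\dots,f_3\in L^\infty(\mu)$. Then the sequence
\[
\int f_0\prod_{i=1}^3T^{p_i(n)}f_i\,d\mu-\int \E(f_0|\cA)\prod_{i=1}^3T^{p_i(n)}\E(f_i|\cA)\,d\mu
\]
has uniform mean zero.
\end{theo}

Let $\Theta$ be the group of $\theta\in\R$ for which $e(\theta)$ is an eigenvalue of $T$.

\begin{lemma}\label{ext}
Every ergodic system has an ergodic extension for which $\Theta$ is a vector space over $\Q$.
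\end{lemma}

\begin{proof}
The group $\Theta$ is countable. Take an ergodic joining of the system with the ergodic rotation whose eigenvalue group is $e(\Q\Theta)$. Repeat this with the new system, and pass to the inverse limit. Every eigenvalue of the limit occurs at a finite stage, so all of its roots occur at the next stage.
\end{proof}

\section{Pinched families}\label{sec3}

\subsection{A set with only degenerate solutions}

\begin{lemma}\label{behrend}
Let $\lambda_i,b_i$ be as in Definition \ref{pinched}. There is $C>1$ such that, for every $d\in\N$, some finite union of boxes $A_d\subseteq\T^2$ has measure at least $C^{-d}$ and the following property. If $(x_0,y_0),\dots,(x_r,y_r)\in A_d$ satisfy \eqref{eqs}, then
\[
\|y_i-y_0\|<\tfrac14\,2^{-d^2}\qquad\text{for every $i$ with $\lambda_i>0$.}
\]
\end{lemma}

\begin{proof}
Put $M=2^d$, $K=4+\sum_i(\lambda_i+|b_i|)$ and $N=(KM)^d$. For $z\in\Z^d$ let $\iota(z)=\sum_{j=1}^dz_j(KM)^{j-1}$. Reducing modulo $KM$ one digit at a time, we see that
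\begin{equation}\label{digits}
\iota(z)\equiv0\pmod N\ \text{ and }\ \max_j|z_j|<KM\quad\Longrightarrow\quad z=0.
\end{equation}

For $u,v\in\{0,\dots,M-1\}^d$, each of the integers $|u|^2$, $|v|^2$ and $\langle u,v\rangle$ takes at most $dM^2$ values. Hence there is a set $E$ of at least $M^{2d}/(dM^2)^3$ pairs $(u,v)$ on which all three are constant. Define
\[
A_d=\bigcup_{(u,v)\in E}\Big(\frac{\iota(u)}N+\Big[0,\frac1{KN}\Big)\Big)\times\Big(\frac{\iota(v)}N+\Big[0,\frac1{KN}\Big)\Big).
\]
The boxes are disjoint, so the measure of $A_d$ is
\[
\frac{|E|}{(KN)^2}\geq K^{-2d-2}\,d^{-3}\,2^{-6d}\geq C^{-d}
\]
for a constant $C$ that depends only on $K$.

Suppose that $(x_i,y_i)$ lies in the box of $(u_i,v_i)\in E$, and that \eqref{eqs} holds. Replacing the points by the corners of their boxes changes each equation by less than $1/N$. The corners have coordinates in $\frac1N\Z$, so they satisfy \eqref{eqs} exactly. By \eqref{digits},
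\begin{equation}\label{vec}
\sum_i\lambda_i(u_i-u_0)=0,\qquad \sum_i\lambda_i(v_i-v_0)=\sum_ib_i(u_i-u_0)\qquad\text{in }\Z^d.
\end{equation}
Since $|u_i|=|u_0|$ and $|v_i|=|v_0|$, we have
\begin{equation}\label{sphere}
\langle u_0,u_i-u_0\rangle=-\tfrac12|u_i-u_0|^2,\qquad \langle v_0,v_i-v_0\rangle=-\tfrac12|v_i-v_0|^2.
\end{equation}
We now take three inner products.

First pair the first equation of \eqref{vec} with $u_0$. By \eqref{sphere}, $\sum\lambda_i|u_i-u_0|^2=0$. So $u_i=u_0$ whenever $\lambda_i>0$.

Next pair the second equation with $u_0$. If $\lambda_i>0$, then
\[
\langle u_0,v_i\rangle=\langle u_i,v_i\rangle=\langle u_0,v_0\rangle,
\]
so the left side gives zero. Thus $\sum b_i|u_i-u_0|^2=0$. The terms with $\lambda_i>0$ vanish, and the remaining coefficients $b_i$ all have the same sign. It follows that $b_i(u_i-u_0)=0$ for every $i$.

The second equation now reads $\sum\lambda_i(v_i-v_0)=0$. Pairing it with $v_0$ gives $v_i=v_0$ whenever $\lambda_i>0$. For these indices, $\|y_i-y_0\|<1/(KN)\le\frac142^{-d^2}$.
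\end{proof}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{D}}

Fix an index $i$ with $\lambda_i>0$. For small $\delta$, let $d$ be the largest integer with $C^{-d}\geq2\delta$. Then $2^{-d^2}\le\exp(-c\log^2(1/\delta))$ for some $c=c(P)>0$. By Lemmas \ref{orbit} and \ref{behrend}, for every $\alpha\in\R$ and $n\in\Z$,
\begin{equation}\label{strip}
A_d\cap\bigcap_{j=1}^rT_\alpha^{-q_j(n)}A_d\ \subseteq\ \Big\{(x,y):\ \big\|2q_i(n)x+q_i(n)^2\alpha\big\|<\tfrac14\,2^{-d^2}\Big\}.
\end{equation}
If $0,p_1(n),\dots,p_r(n)$ are distinct, then $q_i(n)\neq0$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $A=A_d$. The left side of \eqref{strip} has measure $I_P(A;n)$. When $q_i(n)\neq0$, the right side has measure $\frac122^{-d^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $B$ be the set of $t$ for which $T_\alpha^t(0,0)=(t\alpha,t^2\alpha)$ lies in $A_d$. The set $B\cap\bigcap_j(B-p_j(n))$ is a translate of $B\cap\bigcap_j(B-q_j(n))$. By \eqref{strip}, every $t$ in the latter set satisfies
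\begin{equation}\label{lin}
\big\|\big(2q_i(n)t+q_i(n)^2\big)\alpha\big\|<\tfrac14\,2^{-d^2}.
\end{equation}

For part 1, take $\alpha$ irrational. By Weyl's equidistribution theorem, $B$ has density $\mu(A_d)$, and the solutions of \eqref{lin} have uniform density $\frac122^{-d^2}$.

For part 2, take $\alpha=1/\pi$, so that $B$ may be viewed as a subset of $\mathbb F_\pi$. The bound for quadratic Gauss sums gives $|B|/\pi\to\mu(A_d)\geq2\delta$ as $\pi\to\infty$. If $\pi$ is odd and does not divide $q_i(n)$, then \eqref{lin} has at most $\frac122^{-d^2}\pi+1$ solutions in $\mathbb F_\pi$. This is at most $2^{-d^2}\pi$ for large $\pi$.
\end{proof}

\section{Collinear triples}\label{sec4}

Throughout this section, $a=(a_0,a_1,a_2,a_3)$ is a vector of integers with
\[
a_0<a_1<a_2<a_3\qquad\text{and}\qquad a_0+a_3\neq a_1+a_2.
\]
In a skew product, the correlation along $(a_0u,\dots,a_3u)$ is a function of the frequencies $u\alpha$ and $u^2\alpha$ given by the Weyl polynomials $u$ and $u^2$. We construct a perturbation of the constant function that lowers the correlation for every value of these frequencies.

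\subsection{Resonances}
Let $H$ be a real trigonometric polynomial whose frequencies $w=(\xi,k)$ all have $k\neq0$. We call such an $H$ \emph{admissible}. For now we allow $w\in\Q^2$.

A \emph{resonance} of $H$ is a nonzero tuple $(w_0,\dots,w_3)$, in which each $w_i=(\xi_i,k_i)$ is either zero or a frequency of $H$, such that
\[
\sum_iw_i=0\qquad\text{and}\qquad\sum_ia_ik_i=0.
\]
A resonance has three or four nonzero entries, because the $a_i$ are distinct. Its \emph{weight} is the product of $\widehat H(w_i)$ over the nonzero entries, and its \emph{phase} is
\[
\omega=(\omega_1,\omega_2)=\Big(\sum_ia_i\xi_i,\ \sum_ia_i^2k_i\Big).
\]
For $j=3,4$, let $\Lambda_j(H)(s,t)$ be the sum of $\text{weight}\cdot e(\omega_1s+\omega_2t)$ over the resonances with $j$ nonzero entries. This is a real function.

If $H$ has integer frequencies, then for all but finitely many $u\in\Z$,
\begin{equation}\label{expansion}
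\int_{\T^2}\prod_{i=0}^3T_\alpha^{a_iu}(1+H)\,d\mu=1+\big(\Lambda_3(H)+\Lambda_4(H)\big)(u\alpha,u^2\alpha).
\end{equation}
Indeed, the term indexed by $(w_0,\dots,w_3)$ has frequency $\sum k_i$ in $y$ and $\sum\xi_i+2u\sum a_ik_i$ in $x$. For large $|u|$, both vanish only for resonances and for the zero tuple.

To \emph{shear} $H$ by an integer $M$ is to replace each frequency $(\xi,k)$ by $(\xi+Mk,k)$. This changes neither $\Lambda_3(H)$ nor $\Lambda_4(H)$.

\begin{lemma}\label{shear}
Let $H,H'$ be admissible, and let $H'_M$ be the shear of $H'$ by $M$. If $M$ is large, then every resonance of $H+H'_M$ that uses frequencies of both summands has these properties:
\begin{enumerate}
\item it has four nonzero entries, and its $k_i$ split into two pairs with sum zero;
\item its phase has $\omega_1\neq0$.
\end{enumerate}
In particular, $\Lambda_3(H+H'_M)=\Lambda_3(H)+\Lambda_3(H')$.
\end{lemma}

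\begin{proof}
For large $M$, the two summands have no common frequency. Let $J$ be the set of positions occupied by frequencies of $H'_M$. We have $0=\sum_i\xi_i=M\sum_{i\in J}k_i+O(1)$, so $\sum_{i\in J}k_i=0$. Hence the $k_i$ at the other positions also sum to zero. Each summand therefore contributes at least two entries, and so exactly two. If $J=\{i,j\}$, then $\omega_1=M(a_i-a_j)k_i+O(1)$, which is nonzero.
\end{proof}

\subsection{The main term}

\begin{lemma}\label{quartic}
There is an admissible $H$ with $\Lambda_3(H)=0$ and
\[
\Lambda_4(H)(s,t)=-\Xi(s)+R(s,t),
\]
where $\Xi\geq1$, and $R$ is a real linear combination of the real and imaginary parts of exponentials $e(\omega_1s+\omega_2t)$ with $\omega_1\omega_2\neq0$.
\end{lemma}

\begin{proof}
Let $\mathbf 1=(1,1,1,1)$ and $c_i=1/\prod_{j\neq i}(a_i-a_j)$. The vector $c$ spans the orthogonal complement of $\mathbf1$, $a$ and $(a_i^2)_i$, and its entries alternate in sign. Comparing factors gives $|c_0|<|c_1|$. Also $|c_0|=|c_3|$ would force $a_1-a_0=a_3-a_2$, which is excluded. Therefore
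\begin{equation}\label{unpaired}
-c_0\notin\{c_0,c_1,c_2,c_3\}.
\end{equation}

Choose $\zeta\in\Q^4$ so that $\zeta,c$ is a basis of $\{\mathbf1,a\}^\perp$, and put $v_i=(\zeta_i,c_i)$. Then
\begin{equation}\label{gale}
\sum_in_iv_i=0\quad\Longleftrightarrow\quad n\in\operatorname{span}(\mathbf1,a).
\end{equation}
A nonconstant vector in this span has distinct entries. In particular, the $v_i$ are pairwise linearly independent. If such a vector is integral and $\sum|n_i|\le4$, its entries are four consecutive integers. Then $a$ is an arithmetic progression, which is excluded. Thus a nonempty list of at most four of the vectors $\pm v_i$ sums to zero only if it consists of cancelling pairs, or is an ordering of $(v_0,\dots,v_3)$ or of its negative.

Let $H_1$ have Fourier coefficient $-1$ at $\pm v_0$, coefficient $1$ at $\pm v_1,\pm v_2,\pm v_3$, and no other frequencies. By the previous paragraph, $\Lambda_3(H_1)=0$. Consider a resonance $(w_i)$ of $H_1$, which must have four nonzero entries.

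\emph{Suppose that $\omega_1=0$.} Then $\sum a_iw_i=0$. If the entries form two cancelling pairs, at positions $\{i,j\}$ and $\{i',j'\}$, pairwise independence gives $|a_i-a_j|=|a_{i'}-a_{j'}|$. This contradicts asymmetry. So the resonance is an ordering of $\pm(v_0,\dots,v_3)$. By \eqref{gale}, the corresponding permutation of the entries of $a$ is an affine map. Asymmetry forces it to be the identity, and so $\omega_2=0$.

\emph{Suppose that $\omega_2=0$.} Then $(k_i)$ is a multiple of $c$. Comparing the largest and the smallest absolute values of the entries shows that $(k_i)=\pm c$. By \eqref{unpaired}, the resonance is $\pm(v_{\sigma(i)})_i$ for a permutation $\sigma$ with $c_{\sigma(i)}=c_i$ for all $i$. Its weight is $-1$. The only possible coincidences among the $c_i$ are $c_0=c_2$ and $c_1=c_3$. They cannot both occur, since $\sum c_i=0$ would then give $c_1=-c_0$. So at most one such $\sigma$ differs from the identity.

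The resonances of $H_1$ with $\omega_2=0$ thus contribute either $-2$, or $-2-2\cos(2\pi\nu s)$ for some $\nu$. All other resonances have $\omega_1\omega_2\neq0$.

Let $H_2$ be obtained from $H_1$ by doubling all frequencies and then shearing by a large $M$. Put $H=H_1+H_2$. By Lemma \ref{shear}, $\Lambda_3(H)=0$ and every mixed resonance has $\omega_1\neq0$. It also has $\omega_2\neq0$, because by \eqref{unpaired} no nonzero multiple of $c$ splits into cancelling pairs. Hence $\Lambda_4(H)$ has the stated form, with
\[
\Xi=4\qquad\text{or}\qquad\Xi(s)=4+2\cos(2\pi\nu s)+2\cos(4\pi\nu s).
\]
Since $\cos\theta+\cos2\theta\geq-9/8$, we have $\Xi\geq1$ in both cases.
\end{proof}

\subsection{Cancelling the oscillating terms}
The \emph{ratio} of a three-element subset of $\R$ is its larger gap divided by its smaller gap. It is invariant under nonconstant affine maps.

\begin{lemma}\label{triple}
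Some three-element subset of $\{a_0,\dots,a_3\}$ has a ratio that differs from $1$ and from the ratios of the other three such subsets.
\end{lemma}

\begin{proof}
Let $g_i=a_i-a_{i-1}$. After a reflection we may assume that $g_1<g_3$. Let $r_1,r_2,r_3,r_4$ be the ratios of the subsets with gaps
\[
(g_1,g_2),\qquad(g_2,g_3),\qquad(g_1,g_2+g_3),\qquad(g_1+g_2,g_3).
\]
We always have $r_3=(g_2+g_3)/g_1>r_4$. If $g_2\geq g_1$, then $r_3$ also exceeds $r_1$ and $r_2$, and we are done.

Suppose that $g_2<g_1$, and rescale so that $g_2=1$. Then $1<r_1=g_1<r_2=g_3$. If $r_2\neq r_3$, the larger of the two is a unique maximum. If $r_2=r_3$, then $g_1g_3=1+g_3$, and the first subset works unless $r_1=r_4$. That equality means $g_1g_3=g_1+1$ or $g_3=g_1(g_1+1)$. The first option gives $g_1=g_3$. The second gives $g_1^3-g_1-1=0$, which has no rational root.
\end{proof}

\begin{lemma}\label{cubic}
For all $\omega\in\Q^2$ with $\omega_1\omega_2\neq0$ and all $z\in\C\setminus\{0\}$, there is an admissible $G$ with
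\[
\Lambda_3(G)(s,t)=2\operatorname{Re}\big(z\,e(\omega_1s+\omega_2t)\big).
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of indices of the subset given by Lemma \ref{triple}. Choose $v_i=(\xi_i,k_i)\in\Q^2$, for $i\in J$, such that
\[
\sum_Jk_i=\sum_Ja_ik_i=0,\quad\sum_Ja_i^2k_i=\omega_2,\qquad\sum_J\xi_i=0,\quad\sum_Ja_i\xi_i=\omega_1.
\]
All three $k_i$ are nonzero. Since $\omega_1\neq0$, the vectors $v_i$ span $\Q^2$. So, up to scaling, their only linear relation is $\sum_Jv_i=0$.

Let $G$ have frequencies $\pm v_i$. Give coefficient $z$ to one of the $v_i$, coefficient $\bar z$ to its negative, and coefficient $1$ to the other four frequencies. Up to a global sign, a resonance with three nonzero entries places each $v_i$ at a position $\sigma(i)$, where $\sum_Ja_{\sigma(i)}k_i=0$. This equation says that $a_i\mapsto a_{\sigma(i)}$ is an affine map. By the choice of $J$, it is the identity. So there are exactly two such resonances, with phases $\pm\omega$ and weights $z$ and $\bar z$.
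\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $1\Rightarrow2$ is Theorem \ref{known}, and $3\Rightarrow1$ is immediate. For parabolic triples, $2\Rightarrow3$ follows from Example \ref{examples} and Theorem \ref{B}. It remains to prove statement 3 for an asymmetric collinear triple.

Take $H,\Xi,R$ from Lemma \ref{quartic}. Apply Lemma \ref{cubic} to each conjugate pair of terms of $-R$, and add the resulting polynomials after successive large shears. By Lemma \ref{shear}, we obtain an admissible $G$ such that $\Lambda_3(G)=-R$, and such that no resonance of $H+G$ with three nonzero entries uses both $H$ and $G$. Multiplying all frequencies by a common denominator only rescales $s$ and $t$, so we may assume that they are integers.

For small $\gamma>0$, let $H_\gamma=\gamma^3H+\gamma^4G$. Uniformly in $(s,t)$,
\[
\Lambda_3(H_\gamma)=-\gamma^{12}R,\qquad\Lambda_4(H_\gamma)=\gamma^{12}(-\Xi+R)+O(\gamma^{13}).
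\]
Fix $\gamma$ so small that $|H_\gamma|\le1$ and $\Lambda_3(H_\gamma)+\Lambda_4(H_\gamma)\le-\gamma^{12}/2$. Then $f=(1+H_\gamma)/2$ takes values in $[0,1]$ and has integral $1/2$. By \eqref{expansion}, for all but finitely many $u$,
\begin{equation}\label{deficit}
\int\prod_{i=0}^3T_\alpha^{a_iu}f\,d\mu\le\Big(1-\frac{\gamma^{12}}2\Big)\frac1{16}.
\end{equation}

To replace $f$ by a set, choose $\alpha,\alpha'$ so that $1,\alpha,\alpha'$ are rationally independent. Define $S$ on $\T^4$ by
\[
S(z_1,z_2,z_3,z_4)=(z_1+\alpha',\,z_2+z_1,\,z_3+z_2,\,z_4+z_3).
\]
Then $T_\alpha\times S$ is a totally ergodic Weyl system. The last coordinate of $S^tz$ is
\[
z_4+tz_3+\binom t2z_2+\binom t3z_1+\binom t4\alpha'.
\]
For distinct integers $t_0,\dots,t_3$, the matrix $\big(\binom{t_i}j\big)_{0\le i,j\le3}$ is nonsingular. So the last coordinates of $S^{t_0}z,\dots,S^{t_3}z$ are independent and uniformly distributed.

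Let $A$ be the set of $(x,y,z)$ for which the fractional part of $z_4$ is less than $f(x,y)$. It has measure $1/2$. When $u=p(n)\neq0$, the quantity $I_P(A;n)$ equals the left side of \eqref{deficit}. This proves statement 3.
\end{proof}

\section{A lower bound for parabolic triples}\label{sec5}

In this section we prove Theorem \ref{C}. Passing to an extension does not change $I_P(A;n)$, so by Lemma \ref{ext} we may assume that $\Theta$ is a vector space over $\Q$. An eigenfunction of a power of $T$ is a finite sum of eigenfunctions of $T$. Hence $\theta\in\Theta$ whenever $e(\theta)$ is an eigenvalue of a power of $T$.

Put $f=\E(1_A|\cA)$ and $g=\E(1_A|\cK)$. For $u\in\Z$ define
\[
F(u)=\int f\cdot T^{lu}f\cdot T^{mu}f\cdot T^{ku^2+hu}f\,d\mu,\qquad
F_0(u)=\int g\cdot f\cdot T^{lu}f\cdot T^{mu}f\,d\mu.
\]
By a \emph{quadratic Bohr set} we mean a set of the form
\[
U=\{u\in\Z:\ \|u\theta\|<\eta\text{ and }\|u^2\theta\|<\eta\text{ for all }\theta\in\Theta_0\},
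\]
where $\Theta_0\subseteq\Theta$ is finite and $\eta>0$. These sets are infinite and closed under finite intersections, up to shrinking. Since $\Q\subseteq\Theta$, every subgroup $Q\Z$ contains one.

\subsection{The correlation near the zero frequency}

\begin{lemma}\label{near}
For every $\epsilon>0$ there are a quadratic Bohr set $U$ and a number $F_*$ such that all but finitely many $u\in U$ satisfy
\[
|F(u)-F_*|<\epsilon\qquad\text{and}\qquad|F(u)-F_0(u)|<\epsilon.
\]
\end{lemma}

\begin{proof}
Approximate $f$ in $L^2$, as closely as needed, by a function $\tilde f$ with $|\tilde f|\le2$ that is a linear combination of quadratic eigenfunctions for a single power $S=T^Q$. Let $u=Qv$. In terms of $S$, the four exponents in $F(u)$ are
\[
t_0=0,\qquad t_1=lv,\qquad t_2=mv,\qquad t_3=kQv^2+hv.
\]
Let $Y$ be an ergodic component of $S$, and let $\phi_0,\dots,\phi_3$ be quadratic eigenfunctions on $Y$. Write $S\phi_i=\chi_i\phi_i$ and $S\chi_i=e(\theta_i)\chi_i$. Then
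\begin{equation}\label{term}
\int_Y\prod_{i=0}^3S^{t_i}\phi_i\,d\mu=e\Big(\sum_i\binom{t_i}2\theta_i\Big)\int_Y\psi_1^{\,v}\,\psi_2^{\,v^2}\prod_{i=0}^3\phi_i\,d\mu,
\end{equation}
where $\psi_1=\chi_1^l\chi_2^m\chi_3^h$ and $\psi_2=\chi_3^{kQ}$.

Suppose first that the eigenvalue of $\psi_1$ or of $\psi_2$ is not a root of unity. Then each number occurs as the eigenvalue of $\psi_1^v\psi_2^{v^2}$ for at most two values of $v$. By Bessel's inequality, \eqref{term} tends to zero as $|v|\to\infty$. This applies in particular when $\theta_3$ is irrational.

Otherwise $\theta_3$ is rational, and some powers $\psi_1^{Q'}$ and $\psi_2^{Q'}$ are constant. These constants are eigenvalues of $S$, namely those of $(\phi_1^l\phi_2^m\phi_3^h)^{Q'}$ and $\phi_3^{kQQ'}$. If $v$ is divisible by a suitable integer, then $\binom{t_3}2\theta_3\in\Z$, and \eqref{term} is a constant times $e(\beta u+\beta'u^2)$ for some $\beta,\beta'\in\Theta$.

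Expanding $\tilde f$ produces finitely many terms \eqref{term}. On a sufficiently small quadratic Bohr set, and for large $|u|$, each of them is close to a constant. This gives the first inequality.

For the second, let $\phi$ be a quadratic eigenfunction on $Y$, with $S\phi=\chi\phi$ and $S\chi=e(\theta)\chi$. If $\theta$ is rational, then $\phi$ is an eigenfunction of a power of $T$, so it is $\cK$-measurable. If $\theta$ is irrational, then for every eigenfunction $\kappa$ of $T$,
\[
\Big|\int_Y\phi\,\bar\kappa\,d\mu\Big|=\Big|\int_Y\chi^v\phi\,\bar\kappa\,d\mu\Big|\longrightarrow0\qquad(v\to\infty),
\]
so $\phi$ is orthogonal to $L^2(\cK)$. We saw that the terms with irrational $\theta_3$ tend to zero. Thus, for large $|u|$, the last factor $\tilde f$ may be replaced by $\E(\tilde f|\cK)$, and then by $g=\E(f|\cK)$, with small errors. Finally, $g$ is an $L^2$ limit of linear combinations of eigenfunctions. So $\|T^{ku^2+hu}g-g\|_2$ is small on a sufficiently small quadratic Bohr set. This gives the second inequality.
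\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}
Put $N=N_{l,m}(\delta/4)$, $\rho=(\delta/4)^5N^{-2}$ and $\epsilon=\rho/8$. Take $U$ and $F_*$ from Lemma \ref{near}.

We first show that $F_*\geq\rho-2\epsilon$. The sets $A\cap\{f<\delta/4\}$ and $A\cap\{g<\delta/4\}$ each have measure at most $\delta/4$. So $B=\{f\geq\delta/4\}\cap\{g\geq\delta/4\}$ has measure at least $\delta/2$.

Choose a large $u$ with $u,2u,\dots,Nu\in U$. Every element of a sufficiently small quadratic Bohr set has this property. The points $x$ for which $T^{iu}x\in B$ for at least $\delta N/4$ indices $i\in\{1,\dots,N\}$ form a set of measure at least $\delta/4$. For each such $x$, these indices contain one of at most $N^2$ patterns $\{i,i+lj,i+mj\}$. Hence, for some $1\le j\le N$,
\[
\mu\big(B\cap T^{-lju}B\cap T^{-mju}B\big)\geq\frac{\delta}{4N^2}.
\]
This gives $F_0(ju)\geq\rho$, and so $F_*\geq\rho-2\epsilon$. It follows that
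\begin{equation}\label{onU}
F(u)\geq\rho-3\epsilon\qquad\text{for all but finitely many }u\in U.
\end{equation}

Next we return from $F$ to $I_P$. Let $\beta,\beta'\in\Theta$. Since $\Theta$ is a vector space over $\Q$, there are $\theta,\theta'\in\Theta$ with
\[
\beta u+\beta'u^2=\theta\, lu+\theta'(ku^2+hu)\qquad\text{for all }u.
\]
Let $\kappa,\kappa'$ be eigenfunctions of modulus one with eigenvalues $e(\theta),e(\theta')$. They are $\cA$-measurable. Apply Theorem \ref{char} to the functions $\overline{\kappa\kappa'}1_A$, $\kappa1_A$, $1_A$ and $\kappa'1_A$. We find that
\[
e\big(\beta p(n)+\beta'p(n)^2\big)\,\big(I_P(A;n)-F(p(n))\big)
\]
has uniform mean zero.

Let $\Theta_0$ be the frequency set of $U$. Choose a nonnegative continuous function $w(u)$ of the coordinates $(u\theta,u^2\theta)_{\theta\in\Theta_0}$ modulo $1$, with $w(0)=1$ and $w=0$ outside $U$. By uniform approximation with trigonometric polynomials, the sequence $w(p(n))\big(I_P(A;n)-F(p(n))\big)$ has uniform mean zero.

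Since $p(0)=0$, Weyl's theorem shows that $w(p(n))$ has a positive uniform mean $\bar w$. By \eqref{onU}, the average of $w(p(n))I_P(A;n)$ over every sufficiently long interval is therefore at least $(\rho-3\epsilon)\bar w-o(1)$. As $\rho-3\epsilon>\rho/2$, every sufficiently long interval contains some $n$ with $I_P(A;n)>\rho/2$.
\end{proof}

\begin{remark}
We do not determine the exact power of $\log(1/\delta)$ in the optimal bound for $\{n,2n,n^2\}$. For asymmetric collinear triples, Theorem \ref{A} rules out the exponent $4$ but does not decide whether some larger exponent works. That question is tied to the number of solutions of a four-variable linear equation in dense sets; see \cite{DLMS,SSZ}. For four or more polynomials, Theorem \ref{B} gives an obstruction to large intersections, but we do not obtain a classification.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Be} F.~A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

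\bibitem{BHK} V.~Bergelson, B.~Host and B.~Kra, Multiple recurrence and nilsequences (with an appendix by I.~Ruzsa), \emph{Invent. Math.} 160 (2005), 261--303.

\bibitem{DLMS} S.~Donoso, A.~N. Le, J.~Moreira and W.~Sun, Optimal lower bounds for multiple recurrence, \emph{Ergodic Theory Dynam. Systems} 41 (2021), 379--407.

\bibitem{Fr} N.~Frantzikinakis, Multiple ergodic averages for three polynomials and applications, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5435--5475.

\bibitem{FK} N.~Frantzikinakis and B.~Kra, Ergodic averages for independent polynomials and applications, \emph{J. London Math. Soc.} 74 (2006), 131--142.

\bibitem{He} F.~Hern\'andez, Multiple polynomial recurrence in Weyl systems, arXiv preprint, 2025.

\bibitem{KM} Z.~Kelley and R.~Meka, Strong bounds for 3-progressions, in \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023, 933--973.

\bibitem{Kh} A.~Khintchine, Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes'', \emph{Compositio Math.} 1 (1935), 177--179.

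\bibitem{Ku} B.~Kuca, On several notions of complexity of polynomial progressions, \emph{Ergodic Theory Dynam. Systems} 43 (2023); arXiv:2104.07339.

\bibitem{SSZ} A.~Sah, M.~Sawhney and Y.~Zhao, Patterns without a popular difference, \emph{Discrete Anal.} 2021, Paper No.~8.

\bibitem{SZ} X.~Shao and W.~Zhang, Simultaneous popular differences for polynomial and linear progressions in finite fields, arXiv:2610.28226.

\end{thebibliography}
\end{document}
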